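\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\V}{\mathcal V}

\title{Construction of finitely presented relatively free nilsemigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ranks in which an infinite free semigroup of a variety of nilsemigroups can be finitely presented. For every $k\ge2$ we construct a finitely based variety with the identity $x^9=0$ whose free semigroup of rank $k$ is infinite and finitely presented in the class of all semigroups. Conversely, if a proper variety contains an infinite $k$-generated nilsemigroup, then none of its free semigroups of rank greater than $k$ is finitely presented.

The construction uses a finite system of relations that simulates itself on blocks of letters. Its nonzero words are encoded over $k$ letters so that every substitution, other than a permutation of the letters, sends all long words to zero.

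MSC: 20M05, 20M07.

Keywords: finitely presented semigroups, relatively free semigroups, Burnside-type problems.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite presentations of free semigroups in varieties. We write $F_k(\V)$ for the free semigroup of rank $k$ in a variety $\V$. ``Finitely presented'' always refers to the class of all semigroups. We prove the following two statements.

\medskip
{\bf Theorem A.} {\it For every $k\ge2$ there is a finitely based variety $\V$ with the identity $x^9=0$ such that $F_k(\V)$ is infinite and finitely presented. Every proper subsemigroup of $F_k(\V)$ generated by at most $k$ elements is finite.}

\medskip
{\bf Theorem B.} {\it Let $\V$ be a variety that satisfies a nontrivial identity and contains an infinite $k$-generated nilsemigroup. Then $F_r(\V)$ is not finitely presented for any $r>k$.}
\medskip

The classical infinite objects of Burnside theory are relatively free. Examples are the free semigroups with the identity $x^2=0$ of Morse and Hedlund \cite{MH} and the free groups of large odd exponent of Novikov and Adian \cite{NA}. They are defined by all substitution instances of an identity, that is, by infinitely many relations.

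L.~N.~Shevrin and M.~V.~Sapir asked whether an infinite nilsemigroup can be finitely presented (see \cite[Problem 3.8]{KS}). Ivanov-Pogodaev and Kanel-Belov \cite{IK} constructed one with the identity $x^9=0$, using paths on complexes glued from squares. This is the closest earlier result. The corresponding problems for periodic groups and for nil algebras over $\mathbb F_2$ are solved in the recent preprint \cite{OAI}.

In those problems it suffices to find some finitely presented object with the required property. It is a stronger requirement that the object be free in a variety. Then every substitution instance of every defining relation has to follow from the finitely many defining relations themselves. For groups there is the following question \cite[11.73]{Kou}.

\medskip
{\bf Question (A.~Yu.~Olshanskii).} {\it Is every finitely presented free group of a proper variety virtually nilpotent?}
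\medskip

We study its counterpart for nilsemigroups, which is also the relatively free form of the Shevrin--Sapir problem.

\medskip
{\bf Question.} {\it Is every finitely presented relatively free nilsemigroup finite?}
\medskip

Theorem A gives a negative answer, and Theorem B shows where the exceptions lie. Let $\V$ be a variety of nilsemigroups that is not locally finite, and let $k$ be the least rank for which $F_k(\V)$ is infinite. The free semigroups of smaller rank are finite. Those of greater rank are never finitely presented. In rank $k$ itself both possibilities occur, for every $k\ge2$ (see the remark at the end of Section~\ref{sec:free}).

Sapir \cite{Sap} proved that a periodic variety of semigroups is locally finite if and only if all its groups and all its nilsemigroups are locally finite. Together with Theorem B this gives the following.

\medskip
{\bf Corollary.} {\it Let $\V$ be a periodic variety whose groups are locally finite. All free semigroups of finite rank in $\V$ are finitely presented if and only if $\V$ is locally finite.}
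\medskip

Our results do not decide Olshanskii's question for groups.

The proofs of Theorems A and B do not use \cite{IK} or \cite{OAI}, but they use several known methods. Self-simulation is taken from the fixed-point tile sets of Durand, Romashchenko and Shen \cite{DRS}, which go back to work of G\'acs. The way of erasing intermediate results in a reversible computation is due to Bennett \cite{Ben}. Words with avoidance properties are counted as in Rosenfeld \cite{Ros}. The use of uniformly recurrent words to study identities of nilsemigroups comes from Sapir \cite{Sap}.

\section{Plan of the proof}

\subsection{Scheme of the construction}

Let $A$ be an alphabet of $k$ letters. A \emph{substitution} is an endomorphism of the free semigroup $A^+$. A quotient of $A^+$ is relatively free on $A$ exactly when its congruence is preserved by all substitutions. We arrange that almost all substitution instances of our relations read $0=0$. The steps are as follows.

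1. We construct an infinite finitely presented semigroup $H$ over a large alphabet $\Sigma$. In its nonzero words, equal factors are far apart compared with their length.

2. We encode the letters of $\Sigma$ by long words over $A$. Each codeword has too many different factors to be assembled from $k$ short words, unless these words are the letters of $A$.

3. We transfer the relations of $H$ to $A$ and add their images under the permutations of $A$. Words of a certain fixed length that do not fit the code are declared zero.

4. Consider a substitution that is not a permutation. Long images of letters cannot repeat soon, by step 1. Short images cannot fill a codeword, by step 2. So all sufficiently long words are sent to zero.

5. We keep the equalities between long words and discard those between short words, except that ninth powers are zero. The resulting semigroup is relatively free and still finitely presented.

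6. For Theorem B, we use an extra generator as a wall between long nonzero words. A finite presentation would allow us to replace any word between two walls by a word of bounded length. Ramsey's theorem then gives an element all of whose powers are nonzero.

\subsection{Properties of the basic semigroup}

Let $C>1$. The semigroup $H$ has a zero, is generated by a finite alphabet $\Sigma$, and has the following properties.

\begin{description}
\item[1. Locality] Its defining relations have the forms $ab=a'b'$ and $ab=0$, where $a,b,a',b'\in\Sigma$.
\item[2. Infiniteness] It has nonzero words of arbitrarily large length.
\item[3. Separation of repeats] If a nonempty word $x$ has two occurrences in a nonzero word, then the distance between them is at least $C|x|$.
\end{description}

The distance between two occurrences is measured between their first letters.

\subsection{Main components of the proof}

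\begin{theorem}[On the basic semigroup]\label{basic}
For every $C>1$ there is a semigroup $H$ with properties 1--3.
\end{theorem}

\begin{definition}
Let $k\ge2$ and put $\lambda=k-1/3$. A \emph{rigid code} with parameters $s,\ell$ is a map $c\colon\Sigma\to A^\ell$ with the following properties.
\begin{enumerate}
\item[(i)] A factor of length $s$ of a word $\sigma c(a)$, where $\sigma$ is a permutation of $A$ and $a\in\Sigma$, determines $\sigma$, $a$ and its own position in that word.
\item[(ii)] For every $p\ge1$, no word $c(a)$ has a factor with period $p$ and length at least $9p/2$.
\item[(iii)] $\ell\ge27s$ and $\ell-s+1>10k^2s^2\lambda^s$.
\end{enumerate}
We extend $c$ to words by concatenation. The words $\sigma c(a)$ are called \emph{codewords}.
\end{definition}

\begin{theorem}[On the code]\label{code}
For every $k\ge2$ and every finite alphabet $\Sigma$ there is a rigid code.
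\end{theorem}

\begin{definition}\label{S0}
Take $H$ with $C=4\cdot3^k+1$ and a rigid code $c$ for its alphabet. Let $S_0$ be the semigroup with zero generated by $A$ with the following relations, where $\sigma$ runs over all permutations of $A$:
\begin{enumerate}
\item $\sigma c(ab)=\sigma c(a'b')$ for each defining relation $ab=a'b'$ of $H$;
\item $\sigma c(ab)=0$ for each defining relation $ab=0$ of $H$;
\item $w=0$ for each word $w$ of length $3\ell$ that is not a factor of any word of the form $\sigma c(u)$ with $u\in\Sigma^+$.
\end{enumerate}
\end{definition}

\begin{theorem}[On substitutions]\label{rigid}
The semigroup $S_0$ has arbitrarily long nonzero words. No nonzero word of length at least $3\ell$ contains a ninth power. If a substitution $\varphi$ is not a permutation of $A$, then $\varphi(w)=0$ in $S_0$ for every word $w$ of length at least
\[K=(2^{k+1}+2)\ell.\]
\end{theorem}

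In both $H$ and $S_0$, each defining relation either preserves length or declares a word zero. We will use two consequences without comment. A word is zero exactly when the length-preserving relations transform it into a word with a factor declared zero. Two equal nonzero words are connected by the length-preserving relations.

\section{The basic semigroup}

In this section we prove Theorem~\ref{basic}. The letters of $H$ are cells of a tape, and the tape is divided into blocks. Each block stores one letter of the same alphabet. Two neighbouring blocks can run a reversible computation that applies a defining relation to the two stored letters.

We first define a system of relations depending on a program $e$ and an integer $r$, with $r$ sufficiently large in terms of $e$. Afterwards we choose $e$.

\subsection{The computation in two blocks}

Fix a universal one-tape Turing machine with polynomial overhead. A computation is recorded in a table whose rows are the successive configurations, the halting one being repeated. An entry is a tape symbol, together with the state if the head is there. Each entry below the first row is determined by at most three entries of the previous row. We reserve a tape symbol $\bot$, which is written only when the simulated program signals an error. On halting, the tape begins with the output, and the head stands on a blank cell beyond it.

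Let $\Gamma$ be a finite elementary abelian $2$-group that contains the set of possible entries, with the bit $0$ as its zero. The bits $\{0,1\}$ then form a subgroup. Put
\[n=9r,\qquad \Sigma=\{0,1\}^n,\qquad R=2^r,\qquad N=2R^2.\]
Consider $2N$ cells, numbered $0,\dots,2N-1$, each holding an element of $\Gamma$. The cells $0,\dots,n-1$ and $N,\dots,N+n-1$ form a register $X$. The $2n$ cells after cell $n-1$ form a register $Y$. The next $R^2$ cells hold an $R\times R$ table.

An \emph{instruction} adds to one cell a given function of the contents of three other cells. We use the following list of instructions.

\begin{enumerate}
\item Row by row, add to each entry of the table the value prescribed for the computation of the program $e$ on the input $(e,X)$. In the first row this value is a constant or the content of a cell of $X$. In later rows it is given by the local rule of the machine, extended arbitrarily to $\Gamma^3$.
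\item Add the first $2n$ entries of the last row to $Y$.
\item Repeat the instructions of (1) in reverse order.
\item Exchange $X$ and $Y$, by three additions for each pair of cells.
\item Repeat (1).
\item Add the second $2n$ entries of the last row to $Y$.
\item Repeat (3).
\end{enumerate}

There are at most $5R^2$ instructions. They are executed by a head with a \emph{memory} in $\Gamma^3$. A \emph{tour} of the head goes from cell $N-1$ to cell $0$, then to cell $2N-1$, and then back to cell $N-1$, one cell at a time. The head acts on a cell only when it leaves that cell to the right. Note that cell $2N-1$ is not used by the instructions.

An instruction takes three tours. In the first, the three arguments are added to the memory. In the second, the given function of the memory is added to the target cell. In the third, the arguments are added to the memory again. Thus a head with zero memory executes the instruction and ends with zero memory.

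Let $\tau\le120R^4$ be the total number of steps, and let $p(t)$ be the position of the head at time $t$. Then $p(0)=p(\tau)=N-1$. Each step acts by a bijection on the pair consisting of the memory and the content of the cell being left.

\subsection{Letters and relations}

\begin{definition}
A \emph{cell letter} consists of the following data:
\begin{itemize}
\item a label $i\in\mathbb Z/N^2\mathbb Z$;
\item a content in $\Gamma$;
\item no head, or an \emph{idle} head, or an \emph{active} head with a time $t\in\{0,\dots,\tau\}$ and a memory; the \emph{weight} is $0$, $1$ or $2$ respectively;
\item a left charge $q^-$ and a right charge $q^+$ in $\{-1,0,1,2\}$.
\end{itemize}
We require
\[q^+=q^-+\varepsilon-\text{weight},\]
where $\varepsilon=1$ if $N\mid i$ and $\varepsilon=0$ otherwise. For an idle head we require $q^+=0$. For an active head we require $i\equiv p(t)\pmod N$, with $q^+=-1$ if $p(t)<N$ and $q^+=0$ if $p(t)\ge N$.

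A pair of cell letters \emph{matches} if the label increases by $1$ and the right charge of the first letter equals the left charge of the second.
\end{definition}

The data take $8r+O(1)$ bits. We write them in fixed binary fields and so regard cell letters as elements of $\Sigma$. A \emph{boundary} is a place just before a letter whose label is divisible by $N$. The $N$ letters following a boundary form a \emph{block}.

\begin{definition}
A \emph{move} is one of the following changes of a matching pair.
\begin{enumerate}
\item[(M1)] An idle head passes to the next cell on the right, which lies in the same block and has no head.
\item[(M2)] Two idle heads on the two sides of a boundary merge into an active head in the left cell, with time $0$ and zero memory.
\item[(M3)] An active head with time $t<\tau$ makes its next step, into a cell without a head.
\item[(M4)] An active head with time $\tau$ and zero memory, followed by a cell without a head, splits into two idle heads.
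\end{enumerate}
The labels and the two outer charges are kept, and the middle charge is recomputed. Contents change only as prescribed by the step in (M3).
\end{definition}

The charge conditions show that a move, or its inverse, gives a matching pair again. The moves define a partial injection of $\Sigma^2$. Two moves can follow one another on the same pair of cells only at a turn of the head, or within the sequence consisting of the last step, (M4) and (M2). So the partial injection has no cycles, and its maximal chains have at most three moves. Close each maximal chain into a cycle and fix all other pairs. This gives a permutation $F$ of $\Sigma^2$.

\begin{definition}
A pair in $\Sigma^2$ is \emph{forbidden} if it is not a matching pair of cell letters, or if one of its letters has
\begin{itemize}
\item content $\bot$; or
\item an active head with time $0$ and nonzero memory; or
\item an idle head and an illegal content. At positions $0,\dots,n-1$ of a block the legal contents are $0$ and $1$. At the other positions only $0$ is legal.
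\end{itemize}
The semigroup $H$ is given by the relations $u=F(u)$ for $u\in\Sigma^2$, and $u=0$ for forbidden $u$.
\end{definition}

The relations $u=F(u)$ generate the same congruence as the moves. Property 1 holds by definition.

\subsection{Choice of the program}

Given $e$, $r$ and $t$, we can find $p(t)$ and the action of the step at time $t$ by arithmetic with numbers of $O(r)$ bits and, for the first row of the table, by reading a symbol of $e$. Hence there is a single algorithm that does the following in time polynomial in $|e|+r$. On input $(e,u)$, where $u$ has $2n=18r$ bits, it outputs $F(u)$ followed by $F^{-1}(u)$ for the system with parameters $e,r$. It also signals an error if and only if $u$ is forbidden. Its behaviour when $r$ is too small for $e$ does not matter.

From now on, let $e$ be a program for this algorithm. On input $(e,u)$ the universal machine uses time and space polynomial in $r$. Fix $r$ so large that these computations fit in the $R\times R$ table and that $N\ge7C$.

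Suppose that initially $X$ holds $u\in\Sigma^2$ and that all other cells and the memory are zero. After parts (1)--(3) of the list, $Y$ holds $F(u)$ and the table is zero. After part (4), $X$ holds $F(u)$ and $Y$ holds $u$. Parts (5)--(7) add $F^{-1}(F(u))=u$ to $Y$ and clear the table. We obtain:

\begin{enumerate}
\item[$(*)$] The run ends with $F(u)$ in $X$ and zeros everywhere else. The content $\bot$ appears during the run if and only if $u$ or $F(u)$ is forbidden.
\end{enumerate}

\subsection{Self-simulation}

A \emph{segment} is a word of matching cell letters with charge $0$ at both ends, of one of two kinds. An \emph{idle segment} is one block with a single head, which is idle. An \emph{active segment} consists of two blocks with a single head, which is active and stands at position $p(t)$, where $t$ is its time.

For $a\in\Sigma$ and $j\in\mathbb Z/N\mathbb Z$, let $E_j(a)$ be the idle segment whose first label is $jN$, whose contents are the bits of $a$ followed by zeros, and whose head is in the first cell. Put
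\[E_j(a_1\dots a_m)=E_j(a_1)E_{j+1}(a_2)\dots E_{j+m-1}(a_m).\]

\begin{lemma}\label{simulation}
A word $u$ is zero in $H$ if and only if $E_j(u)$ is zero in $H$.
\end{lemma}

\begin{proof}
In $E_j(ab)$ we can bring the two heads to the common boundary, merge them, run the computation, split the head and return the idle heads to their places. By $(*)$ we get $E_j(ab)=E_j(F(ab))$, and $E_j(ab)=0$ if $ab$ is forbidden. So $u=0$ implies $E_j(u)=0$.

For the converse, call a segment \emph{clean} in two cases. The first is that it is obtained from some $E_i(a)$ by moving the idle head; its \emph{shadow} is then $a$. The second is that it is an active segment occurring in the run started from some $E_i(ab)$; its shadow is then $ab$. The shadow is unique, because the steps are bijections. A \emph{clean word} is a product of clean segments with consecutive labels, and its shadow is the product of their shadows.

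Apply a move or an inverse move to a clean word. Moves (M1) and (M3) and their inverses act inside one segment, keep it clean and preserve its shadow. Move (M2) and its inverse exchange two clean idle segments and one clean active segment with the same shadow. By $(*)$, move (M4) replaces a clean active segment with shadow $ab$ by two clean idle segments with shadow $F(ab)$. The inverse of (M4), applied to two clean idle segments with shadow $a'b'$, gives the last configuration of the run on $F^{-1}(a'b')$. So in every case the word stays clean, and its shadow does not change as an element of $H$.

Now let $u\ne0$. Every word obtained from $E_j(u)$ by moves and inverse moves is clean and has a nonzero shadow. A clean word can contain a forbidden pair only by containing $\bot$. By $(*)$, this would make its shadow zero. Hence $E_j(u)\ne0$.
\end{proof}

A word of length one is nonzero, since no relation applies to it. Applying $E_0$ repeatedly gives nonzero words of lengths $N,N^2,\dots$. This proves property 2.

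\begin{lemma}\label{segments}
In a nonzero word, at least one of any two consecutive boundaries has charge $0$. The factor between any two boundaries of charge $0$ is equal in $H$ to a word $E_j(u)$.
\end{lemma}

\begin{proof}
All neighbouring letters match, so we can follow the charge along the word. It increases by $1$ on entering a block. An idle head changes it from $1$ to $0$. An active head changes it from $1$ to $-1$ if $p(t)<N$, and from $2$ to $0$ if $p(t)\ge N$. No other change is possible. In particular, a boundary cannot have charge $2$. The possibilities for a block between two boundaries are therefore as follows.
\[
\begin{array}{c|l|c}
\text{charge before}&\text{heads in the block}&\text{charge after}\\ \hline
0&\text{one idle head}&0\\
0&\text{one active head with }p(t)<N&-1\\
-1&\text{none}&0\\
0&\text{none}&1\\
1&\text{one active head with }p(t)\ge N&0
\end{array}
\]
This proves the first assertion. It also shows that the factor in the second assertion is a product of segments.

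In an active segment, run the head backwards to time $0$. Its memory is then zero, because the word is nonzero. The inverse of (M2) now gives two idle segments. In an idle segment the head can visit every cell, so all the contents are legal. Moving the head to the first cell gives a word $E_i(a)$.
\end{proof}

\begin{lemma}\label{repeats}
If $x$ is nonempty and $xyx\ne0$ in $H$, then $|xy|\ge N(|x|+5)/7$. Here $y$ may be empty.
\end{lemma}

\begin{proof}
We use induction on $|x|$. The two copies of $x$ begin with the same label, so $N^2$ divides $|xy|$. This settles the case $|x|<6N$.

Let $|x|\ge6N$. By Lemma~\ref{segments}, we can write $x=x'x''x'''$, where both cuts are boundaries of charge $0$ and $|x'|,|x'''|\le2N$. The word $x''(x'''yx')x''$ is nonzero. Apply Lemma~\ref{segments} to each of its three parts, using the same transformation for both copies of $x''$. Since moves preserve labels, the result is a word $E_j(x_1y_1x_1)$ with
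\[|x|/N-4\le|x_1|\le|x|/N,\qquad |xy|=N|x_1y_1|.\]
By Lemma~\ref{simulation}, $x_1y_1x_1\ne0$. The induction hypothesis gives
\[|xy|\ge N^2(|x_1|+5)/7\ge N(|x|+N)/7\ge N(|x|+5)/7.\qedhere\]
\end{proof}

Since $N\ge7C>7$, nonzero words contain no squares. Hence two occurrences of a factor cannot overlap, and Lemma~\ref{repeats} gives property 3. Theorem~\ref{basic} is proved.

\section{The code}

In this section we prove Theorem~\ref{code}. Put $\beta=k-0.3$, so that $k-1<\lambda<\beta<k$. Let $s$ be large and put
\[L=\left\lfloor\frac{\beta^s}{100\,k\cdot k!}\right\rfloor.\]
Call a word over $A$ \emph{good} if
\begin{enumerate}
\item[(a)] for every $p\ge1$, it has no factor with period $p$ and length $\lceil9p/2\rceil$;
\item[(b)] each of its factors of length $s$ contains all letters of $A$;
\item[(c)] no permutation of $A$ maps a factor of length $s$ to a factor at a different position.
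\end{enumerate}
Factors of good words are good. Let $g_t$ be the number of good words of length $t$, so $g_0=1$. We show by induction that $g_{t+1}\ge\beta g_t$ for $t<L$. The induction hypothesis gives $g_{t+1-j}\le\beta^{1-j}g_t$ for $1\le j\le t+1$.

There are $kg_t$ one-letter extensions of good words of length $t$. If such an extension is not good, the violation involves a suffix.

If (a) fails with period $p$, the last $\lceil7p/2\rceil\ge3p+1$ letters are determined by the preceding ones. The number of these extensions is at most
\[\sum_{p\ge1}\beta^{-3p}g_t=\frac{g_t}{\beta^3-1}<0.26\,g_t.\]
The number of extensions violating (b) is at most $k(k-1)^s\beta^{1-s}g_t$, which is less than $0.01g_t$ for large $s$. If (c) fails, the last $s$ letters are determined, one after another, by the preceding letters, the position of the earlier factor and the permutation. This accounts for at most $k!\,L\beta^{1-s}g_t\le0.01g_t$ extensions. Hence $g_{t+1}\ge(k-0.28)g_t\ge\beta g_t$.

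So there is a good word of length $L$. Cut from it $|\Sigma|$ disjoint factors of length $\ell=\lfloor L/|\Sigma|\rfloor$, and take them as the words $c(a)$. Property (i) follows from (b) and (c), and property (ii) follows from (a). Property (iii) holds for large $s$, because $\beta>\lambda$. Theorem~\ref{code} is proved.

\section{The relatively free semigroup}\label{sec:free}

We use the notation of Definition~\ref{S0}.

\subsection{Nonzero words of $S_0$}

Suppose that a codeword $\sigma c(a)$ occurs in a word $\sigma'c(u)$. Since $\ell\ge2s$, one of its factors of length $s$ lies within a single codeword of the decomposition of $\sigma'c(u)$. By (i), $\sigma=\sigma'$ and the occurrence is the code of an occurrence of $a$ in $u$. We call this fact \emph{synchronization}.

\begin{lemma}\label{parse}
If $u\ne0$ in $H$, then $c(u)\ne0$ in $S_0$. Every nonzero word of $S_0$ of length at least $3\ell$ has the form $w'\,\sigma c(u)\,w''$, where $|w'|,|w''|<\ell$ and $u\ne0$ in $H$.
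\end{lemma}

\begin{proof}
By synchronization, an application of a relation of type (1) or (2) to $c(u)$ is an application of a defining relation of $H$ to $u$. Relations of type (3) do not apply to $c(u)$. This gives the first assertion.

In a nonzero word, every factor of length $3\ell$ lies in some word $\sigma c(v)$. It thus receives a permutation $\sigma$ and a set of cuts spaced $\ell$ apart. Two such factors at consecutive positions share a whole codeword of the first one. By synchronization they have the same permutation, and their cuts agree. So the whole word has the stated form. If $u$ were zero in $H$, then $\sigma c(u)$ would be zero in $S_0$.
\end{proof}

\begin{lemma}\label{far}
Let a word $x$ with $|x|\ge3s$ have two occurrences in $\sigma c(u)$ at distance $D>0$. Then $\ell$ divides $D$. If $u\ne0$ in $H$, then $D\ge\frac C4\max(\ell,|x|)$.
\end{lemma}

\begin{proof}
Divide the first $3s$ letters of $x$ into three parts of length $s$. In each occurrence, at most one part crosses a cut between codewords. So one of the parts lies within a codeword in both occurrences. By (i), $\ell$ divides $D$, and some letter has two occurrences in $u$ at distance $D/\ell$.

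Let $u\ne0$. Property 3 gives $D\ge C\ell$, which suffices if $|x|\le4\ell$. If $|x|>4\ell$, then $x$ contains at least $|x|/\ell-2\ge|x|/(2\ell)$ consecutive whole codewords. They give a repeated factor of $u$, so $D/\ell\ge C|x|/(2\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}

Arbitrarily long nonzero words exist by Lemma~\ref{parse}.

Suppose that a nonzero word of length at least $3\ell$ contains $y^9$, and put $p=|y|$. If $p\le\ell/3$, then $y^9$ lies in a factor of length $3\ell$, and hence in some word $\sigma c(v)$. For $p<3s$ it crosses at most one cut, so at least half of it lies in one codeword, contrary to (ii). For $3s\le p\le\ell/3$, Lemma~\ref{far} gives $\ell\mid p$, which is impossible. Finally, let $p>\ell/3$. The ends $w',w''$ in Lemma~\ref{parse} have total length less than $6p$. So $\sigma c(u)$ contains a square of period $p\ge3s$, where $u\ne0$. This contradicts Lemma~\ref{far}, since $C>4$.

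Now let $\varphi$ be a substitution that is not a permutation of $A$. We first note the following.

\begin{enumerate}
\item[$(**)$] Let $B\subseteq A$ and suppose that $|\varphi(b)|<3s$ for all $b\in B$. Then no word $\varphi(v)$ with $v\in B^*$ contains a codeword.
\end{enumerate}

Indeed, the set $P=\varphi(B)$ has at most $k$ words, and at most $k-1$ of them have length one. Since $\lambda\ge5/3$,
\[\sum_{y\in P}\lambda^{-|y|}\le\frac{k-1}{\lambda}+\frac1{\lambda^2}\le1.\]
By induction on $t$, the set $P^*$ has at most $\lambda^t$ words of length $t$. A factor of a word of $P^*$ either lies inside one word of $P$, or consists of a proper suffix of a word of $P$, a word of $P^*$ and a proper prefix of a word of $P$. So the words of $P^*$ have at most
\[3ks+(3ks)^2\lambda^s\le10k^2s^2\lambda^s\]
different factors of length $s$. By (i), a codeword has $\ell-s+1$ different factors of this length. Now $(**)$ follows from (iii).

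For $B\subseteq A$, let $\mu(B)$ be the maximum of $\ell$ and the lengths $|\varphi(b)|$ with $b\in B$. We claim that if $v\in B^*$ and $\varphi(v)$ is a factor of $\sigma c(u)$ with $u\ne0$, then
\begin{equation}\label{bound}
|\varphi(v)|\le3^{|B|}\mu(B)\qquad\text{and}\qquad |v|<2^{|B|+1}\ell.
\end{equation}
We use induction on $|B|$. The case of empty $B$ is trivial. If all images of letters of $B$ are shorter than $3s$, then $(**)$ gives $|v|\le|\varphi(v)|<2\ell$, and \eqref{bound} follows.

Otherwise, let $b\in B$ have the longest image. Then $|\varphi(b)|\ge3s$ and $\mu(B)=\max(\ell,|\varphi(b)|)$. Suppose that $b$ occurs twice in $v$, and apply the induction hypothesis to the word between two consecutive occurrences. We obtain two occurrences of $\varphi(b)$ at distance at most
\[\mu(B)+3^{|B|-1}\mu(B)\le3^k\mu(B)<\tfrac C4\mu(B).\]
This contradicts Lemma~\ref{far}. So $b$ occurs at most once, and $v$ consists of at most two words over $B\setminus\{b\}$ and at most one letter $b$. Both inequalities \eqref{bound} now follow from the induction hypothesis.

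Finally, suppose that $|w|\ge K$ and $\varphi(w)\ne0$. Delete $\ell$ letters from each end of $w$ to obtain a word $v$. By Lemma~\ref{parse}, $\varphi(v)$ is a factor of some $\sigma c(u)$ with $u\ne0$. But $|v|\ge2^{k+1}\ell$, contrary to \eqref{bound}. \qed

\subsection{Proof of Theorem A}

Call a word \emph{long} if its length is at least $K$. Let $Z\subseteq A^+$ consist of the words containing a ninth power and the long words that are zero in $S_0$. This is an ideal. By Theorem~\ref{rigid}, a long word belongs to $Z$ if and only if it is zero in $S_0$.

Let $\theta$ be the equivalence relation on $A^+$ with the following classes: the set $Z$; the $S_0$-classes of long nonzero words; and the remaining words, each in a class of its own. Each class of the second kind consists of words of one length. The relation $\theta$ is a congruence. The semigroup $S=A^+/\theta$ is infinite by Theorem~\ref{rigid}, and it satisfies $x^9=0$.

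{\it The semigroup $S$ is relatively free.} A permutation of $A$ preserves the presentation of $S_0$, and hence preserves $\theta$. Any other substitution maps all long words into $Z$, by Theorem~\ref{rigid}. It also maps words containing a ninth power into $Z$. So it maps every class with more than one element into $Z$, and it too preserves $\theta$.

{\it The semigroup $S$ is finitely presented.} Let $\mathcal R$ be the finite set of all pairs in $\theta$ whose two words have length at most $K+1$. An application of a relation of type (1) to a long word takes place inside a factor of length $K$, so it follows from $\mathcal R$. This accounts for all classes other than $Z$.

A long word in $Z$ is transformed by such applications into a word with a factor declared zero in $S_0$. That word has a factor $z\in Z$ of length exactly $K$. For every $a\in A$, the relations $az=z$ and $za=z$ belong to $\mathcal R$, and they reduce the word to $z$. Finally, $\mathcal R$ identifies all words of $Z$ of length at most $K$. Hence $\mathcal R$ generates $\theta$.

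Let $\V$ be the variety defined by $\mathcal R$, read as a set of identities. Since $\mathcal R$ generates $\theta$ and $\theta$ is preserved by substitutions, $F_k(\V)=S$. The identity $x^9=0$ abbreviates $x^9y=yx^9=x^9$. It has two variables and holds in $F_k(\V)$, so it holds in $\V$.

A proper subsemigroup of $S$ generated by at most $k$ elements is the image of a substitution that is not a permutation. Any product of $K$ of its elements is therefore zero, so it is finite. \qed

\medskip
{\bf Remark.} The ideal $Z$ is preserved by substitutions. So the Rees quotient $A^+/Z$ is also an infinite relatively free nilsemigroup of rank $k$, and the free semigroup of rank $k-1$ in the variety that it generates is finite. This quotient is not finitely presented. Indeed, suppose that its defining relations have length at most $M$. A sufficiently long word outside $Z$ has a repeated factor of length $M$. Hence there is an infinite periodic word with no factor from $Z$ of length at most $M$. No nontrivial defining relation applies to its factors, although they include ninth powers. This is a contradiction.

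\section{Free semigroups of greater rank}

In this section we prove Theorem B. The semigroup $F_{k+1}(\V)$ is obtained from $F_r(\V)$ by identifying some of the generators. So it suffices to treat $r=k+1$.

Let $Q\in\V$ be an infinite nilsemigroup generated by an alphabet $A$ of $k$ letters. In this section, ``nonzero'' means nonzero in $Q$. There are arbitrarily long nonzero words. So the two-sided infinite words all of whose finite factors are nonzero form a nonempty compact set invariant under the shift. Choose a word $\Omega$ in a minimal nonempty closed invariant subset. Every factor of $\Omega$ then occurs in $\Omega$ with bounded gaps.

\begin{definition}
A two-sided infinite word over $A$ is \emph{admissible} if all its finite factors are nonzero and every factor of $\Omega$ occurs in it infinitely often in both directions. For a nonempty factor $w$ of $\Omega$ and a word $v\in A^*$, we write $w\to v$ if replacing any one occurrence of $w$ by $v$, in any admissible word, gives an admissible word.
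\end{definition}

\begin{lemma}\label{replace}
Let $w_0,\dots,w_m$ be nonempty factors of $\Omega$, and let $x_1,\dots,x_m$ be distinct new letters. Suppose that $\V$ satisfies the identity
\[w_0x_1w_1x_2\dots x_mw_m=W.\]
If $W$ has a factor $x_ivx_{i+1}$ with $v\in A^*$, then $w_i\to v$.
\end{lemma}

\begin{proof}
Take an occurrence of $w_i$ in an admissible word, and let $M\ge1$. Choose occurrences of $w_0,\dots,w_{i-1}$ to its left and of $w_{i+1},\dots,w_m$ to its right, in this order, with gaps $X_1,\dots,X_m$ of length at least $M$. Under the substitution $x_j\mapsto X_j$, the left side of the identity is nonzero. So the right side is nonzero, and hence so is its factor $X_ivX_{i+1}$. Since $M$ is arbitrary, all finite factors of the word obtained by the replacement are nonzero. Its two tails are unchanged, so it is admissible.
\end{proof}

\begin{lemma}\label{finite}
Suppose that $F_{k+1}(\V)$ is finitely presented. Then there is a finite set $D\subseteq A^*$ such that every nonempty factor $w$ of $\Omega$ satisfies $w\to v$ for some $v\in D$.
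\end{lemma}

\begin{proof}
Let the free generators be $A\cup\{x\}$, and let both sides of all defining relations have length at most $M$. Each defining relation is an identity of $\V$. Call a nonempty factor $w$ of $\Omega$ \emph{incompressible} if there is no $v$ with $|v|\le M$ and $w\to v$. If there are no such factors, we are done. Otherwise, fix an incompressible factor $w_*$. It suffices to show that $w\to w_*$ for every incompressible $w$.

The variety $\V$ satisfies a nontrivial identity $f(y,z)=g(y,z)$ in two variables, because a free semigroup of countable rank embeds in one of rank two. We may assume that $|f|\ge|g|$. If $|f|=|g|$, we may also assume that at some position $f$ has $y$ and $g$ has $z$. The words
\[U=w_*x\,f(wx,w_*x)\,w_*\qquad\text{and}\qquad U'=w_*x\,g(wx,w_*x)\,w_*\]
are equal in $F_{k+1}(\V)$. So they are connected by a sequence of applications of the defining relations.

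Replace the occurrences of $x$ in $U$, from left to right, by distinct letters $x_1,\dots,x_m$, where $m=|f|+1$. We obtain a word
\[\widetilde U=w_0x_1w_1\dots x_mw_m\]
in which every $w_i$ is incompressible. As in Lemma~\ref{replace}, some values of the $x_i$ in $Q$ make $\widetilde U$ nonzero.

We claim that in each word of the sequence the occurrences of $x$ can be given indices from $1,\dots,m$, nondecreasing from left to right, so that the resulting word $W$ satisfies $\widetilde U=W$ in $\V$. Note that every index must occur in such a word $W$. Otherwise, setting the missing letter equal to zero would change the value of $\widetilde U$ but not the value of $W$.

Suppose that $W$ has been constructed and that the next step replaces a factor $l$ by $l'$. There are three cases.

If $l$ does not contain $x$, then neither does $l'$. Otherwise, setting $x=0$ in the identity $l=l'$ would give $l=0$ in $Q$, and $\widetilde U$ could not be nonzero. So we can make the same replacement in $W$.

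If all occurrences of $x$ in $l$ have the same index $i$, we give this index to all occurrences of $x$ in $l'$. This is an application of an identity of $\V$, and the indices remain nondecreasing.

If $l$ contains two different indices, then $W$ has a factor $x_ivx_{i+1}$ with $v\in A^*$ and $|v|\le M$. Lemma~\ref{replace} gives $w_i\to v$, contrary to incompressibility. So this case does not occur, and the claim is proved.

Apply the claim to $U'$. This word has $|g|+1\le m$ occurrences of $x$, and all $m$ indices occur. Hence $|g|=|f|$, and the indices are $1,\dots,m$ in order. For some $i$, the word between $x_i$ and $x_{i+1}$ is $w$ in $\widetilde U$ and is $w_*$ in the indexed form of $U'$. Lemma~\ref{replace} gives $w\to w_*$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $F_{k+1}(\V)$ is finitely presented, and take $D$ from Lemma~\ref{finite}. Choose a letter $a$ and an infinite increasing sequence of its occurrences in $\Omega$, no two of them adjacent. For each pair of these occurrences, let $w$ be the word strictly between them, and colour the pair by some $v\in D$ with $w\to v$. By Ramsey's theorem, there is an infinite subsequence all of whose pairs have the same colour $v$.

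Starting from the admissible word $\Omega$, replace the first $j$ gaps of this subsequence by $v$, one after another. The result is admissible and contains $(av)^j$. So $(av)^j\ne0$ for every $j$. This is impossible, because $Q$ is a nilsemigroup.
\end{proof}

\end{document}
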